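\documentclass[a4paper]{llncs}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\mainmatter

\title{Constructibility of Simplicial Complexes Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
We show that recognizing constructible simplicial complexes is NP-complete in
every fixed dimension $d\geq 2$. We give two reductions in dimension two. The
first separates vertex decomposable complexes from non-constructible ones, and
the second produces only contractible complexes.
\end{abstract}

\section{Introduction}

Hochster \cite{hochster} introduced constructible complexes in 1972 as a
combinatorial source of Cohen--Macaulay rings. They belong to the standard
hierarchy of pure complexes
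\[
\text{vertex decomposable}\ \Rightarrow\ \text{shellable}\ \Rightarrow\
\text{constructible}\ \Rightarrow\ \text{Cohen--Macaulay}.
\]
In fixed dimension, the last property can be tested in polynomial time by
linear algebra. Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{gpptw}
proved that the first two are NP-hard to recognize from dimension two on. Their
proof was simplified by Santamar\'ia-Galvis and Woodroofe \cite{sgw}, and
Pat\'ak and Tancer \cite{pt} extended the hardness of shellability to balls.
Woodroofe \cite{woodroofe} has recently proved that the related property of
partitionability is NP-complete. For constructibility, Hachimori
\cite{hachimori-balls} gave an algorithm for $3$-balls with at most two interior
vertices. To our knowledge the complexity of the general problem has been open
in every dimension $d\geq2$, and we determine it here.

The known reductions for shellability control the order of the facets by
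covering free edges. This does not suffice for constructibility, since two
constructible $2$-complexes stay constructible when they are glued along an
edge. We use instead an idea from Li's construction of a CL-shellable poset with
no EL-shelling \cite{li}. Li starts from a complex of Hachimori in which one
facet is forced to come last, and glues copies of its dual face lattice so that
different copies make incompatible demands on a part that they share. We show
that copies of the same complex, glued along a disk, make incompatible demands
on any decomposition that cuts the disk. The disk then behaves as a single
Boolean variable.

We first collect the definitions and results that we need. General background
can be found in \cite{bjorner}. All complexes are finite. An edge of a
$2$-complex is \emph{free} if it lies in exactly one triangle. We write
$\tilde\chi$ for the reduced Euler characteristic and $\sd$ for barycentric
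subdivision.

\begin{defn} \cite{hochster,bjorner}
A pure $d$-dimensional complex $K$ is constructible if it is a simplex, or if
$K=K_1\cup K_2$, where $K_1$ and $K_2$ are constructible of dimension $d$ and
$K_1\cap K_2$ is constructible of dimension $d-1$. The complex $\{\emptyset\}$
counts as a simplex of dimension $-1$.
\end{defn}

In dimension one, constructible means connected. In dimension two, we call a
pair $(K_1,K_2)$ as in the definition a \emph{split} of $K$. Its intersection
$\Gamma=K_1\cap K_2$ is a connected graph with at least one edge. Every triangle
lies in exactly one $K_i$, and we call it \emph{red} if $i=1$ and \emph{blue} if
$i=2$. By induction and van Kampen's theorem, constructible $2$-complexes are
simply connected.

\begin{thm} \cite[Theorem 8]{hachimori-decomp} \label{thm:hachimori}
For a pure $2$-complex $K$, the complex $\sd^2K$ is shellable if and only if all
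vertex links of $K$ are connected and $K$ becomes collapsible after the removal
of some $\tilde\chi(K)$ triangles.
\end{thm}

\begin{thm} \cite{pb,bw} \label{thm:vd}
The barycentric subdivision of a shellable complex is vertex decomposable.
\end{thm}

Our results are the following. Throughout, $\varphi$ is a $3$-CNF formula with
clauses $C_1,\dots,C_m$, where $m\geq1$ and each clause involves three distinct
variables. Satisfiability of such formulas is NP-complete.

\begin{thm} \label{thm:gap}
From $\varphi$ one can compute in polynomial time a pure $2$-complex that is
vertex decomposable if $\varphi$ is satisfiable, and is not constructible
otherwise. It is always simply connected with connected vertex links, and hence
Cohen--Macaulay.
\end{thm}

Thus every property that lies between vertex decomposability and
constructibility is NP-hard to recognize. The second result shows that
constructibility stays hard on a class that contains no shellable complex.

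\begin{thm} \label{thm:contractible}
From $\varphi$ one can compute in polynomial time a contractible pure
$2$-complex without free edges that is constructible if and only if $\varphi$ is
satisfiable.
\end{thm}

\begin{thm} \label{thm:main}
For every fixed $d\geq2$, deciding whether a pure $d$-complex is constructible
is NP-complete, even when the complex is contractible.
\end{thm}

Theorem \ref{thm:main} follows from Theorem \ref{thm:contractible}. A
construction of a complex with $N$ facets uses $N-1$ unions, and each of the
intersections has dimension $d-1$ and at most $(d+1)N$ facets. By induction on
$d$ there is a certificate of polynomial size, so the problem is in NP. Every
pure subcomplex of full dimension in a cone is a cone with the same apex.
Induction on the dimension and the number of facets therefore shows that the
cone over $K$ is constructible if and only if $K$ is. Taking cones carries the
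hardness to all $d>2$.

We prove Theorem \ref{thm:gap} in Section 2 and Theorem \ref{thm:contractible}
in Section 3.

\section{Non-Contractible Example}

This section proves Theorem \ref{thm:gap}. The complex is built around a disk
with one hole for each clause. Each hole can be closed in three ways, one for
each literal of the clause. Whenever two complementary literals are used
together, they complete a subcomplex that no split along a tree can divide.

Let $(j,i)$ denote the $i$th occurrence of a literal in $C_j$. A
\emph{conflict} is a pair of occurrences $(j,i)$ and $(j',i')$ of complementary
literals, with $j<j'$. Number the conflicts $1,\dots,r$. Then $\varphi$ is
satisfiable if and only if one can choose an occurrence in each clause so that
no two of them are in conflict.

We first describe a cell complex. Its vertices are $o,v_1,\dots,v_r$. It has
loops $y_0,\dots,y_r$, $z_1,\dots,z_m$ and $w_1,\dots,w_m$ at $o$. For each
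conflict $k$ it has two edges $e_k$ and $e_k'$ from $o$ to $v_k$, called
\emph{spokes}. The spoke $e_k$ belongs to the occurrence of conflict $k$ in the
earlier clause, and $e_k'$ belongs to the occurrence in the later clause. Let
$S_{ji}$ be the unreduced product, in any order, of the words $ee^{-1}$ over all
spokes $e$ that belong to $(j,i)$. For $1\leq j\leq m$ and $1\leq k\leq r$,
attach $2$-cells along the following words:
\[
\begin{array}{lll}
O:\ z_1\cdots z_m\,y_0^{-1},\qquad
 & P_k:\ y_{k-1}\,y_k^{-1},\qquad
 & U_k:\ y_k\,e_k\,(e_k')^{-1},\\[1mm]
A_{j1}:\ S_{j1}\,z_j^{-1},
 & A_{j2}:\ S_{j2}\,w_j^{-1},
 & A_{j3}:\ S_{j3}\,w_j^{-1},\\[1mm]
B_j:\ w_j\,z_j^{-1}.
\end{array}
\]
The three \emph{options} of clause $j$ are $A_{j1}$, $B_j\cup A_{j2}$ and
$B_j\cup A_{j3}$. Each is a disk bounded by $z_j$, and the spokes of the
corresponding occurrence run from $o$ into its interior.

To triangulate, divide each $1$-cell into three edges. If a $2$-cell is now
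attached along the closed walk $b_1,\dots,b_L$, add vertices $c,c_1,\dots,c_L$
and the triangles $b_ib_{i+1}c_i$, $b_{i+1}c_ic_{i+1}$ and $c_ic_{i+1}c$, with
indices modulo $L$. This gives a pure simplicial complex $K$ of polynomial size.
Every $1$-cell occurs at most three times in the attaching words, so every edge
of $K$ lies in at most three triangles. Counting cells, we get
\[
\tilde\chi(K)=-1+(1+r)-(1+2m+3r)+(1+4m+2r)=2m .
\]
The edges $e_k$ form a spanning tree of the cell complex. Modulo this tree, the
attaching words kill in turn $z_j$ and $w_j$, then $y_0,\dots,y_r$, and then
$e_k'$. So $K$ is simply connected.

We describe links up to subdivision. In the link of $o$, a loop $x$ gives two
vertices, its start $x^+$ and its end $x^-$, and a spoke gives one vertex.
Choose one option for each clause, and let $Y_k$ be the union of these options
with $O,P_1,\dots,P_k$. Reading off the corners of the cells shows that the link
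of $o$ in $Y_k$ is a path
\begin{equation}\label{eq:path}
y_k^+,\ \dots,\ y_0^+,\ z_1^+,\ \dots,\ z_1^-,\ z_2^+,\ \dots,\ z_m^-,\
y_0^-,\ \dots,\ y_k^- .
\end{equation}
Between $z_j^+$ and $z_j^-$ it passes once through each spoke of the occurrence
chosen in $C_j$. It also passes through $w_j^+$ and $w_j^-$ if the chosen option
contains $B_j$. These paths all contain $y_0^+$, and as the choices vary they
cover all vertices of the link of $o$ in $K$. So that link is connected. The
link of $v_k$ consists of two circles joined by a path in $U_k$. The links of
the other vertices are paths, circles or theta graphs. Thus all vertex links are
connected.

We begin with the positive direction. Suppose that $\varphi$ is satisfiable, and
choose a true occurrence in each clause. Remove one triangle from each of the
$2m$ cells $A_{ji}$ whose occurrence was not chosen. The triangles of a $2$-cell
are connected through edges in its interior, and each such edge lies in exactly
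two triangles. So if a cell has lost a triangle or has a free edge, we can
\emph{empty} it, that is, remove all its triangles by elementary collapses. We
empty the cells in the following order.
\begin{enumerate}
\item Empty the $2m$ punctured cells.
\item For each $k$, one of $e_k,e_k'$ belongs to an occurrence that was not
chosen. That spoke is now free, so empty $U_k$.
\item Empty $P_r,\dots,P_1,O$, starting from $y_r,\dots,y_1,y_0$ respectively.
\item If $(j,1)$ was chosen, empty $B_j$ from $w_j$ and then $A_{j1}$ from
$z_j$. If $(j,i)$ was chosen with $i\neq1$, empty $B_j$ from $z_j$ and then
$A_{ji}$ from $w_j$.
\end{enumerate}
What remains is a connected graph with $\tilde\chi=2m-2m=0$. It is a tree, so it
is collapsible. By Theorems \ref{thm:hachimori} and \ref{thm:vd}, the complex
$\sd^3K$ is vertex decomposable.

For the converse we need two short lemmas. Suppose that the triangles of a pure
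$2$-complex $Y$ are colored red and blue. The \emph{interface} of $Y$ is the
graph formed by the edges that lie in both a red and a blue triangle of $Y$. A
\emph{cut vertex} of a graph is a vertex whose removal disconnects its
component. Call a vertex of $Y$ \emph{weak} if its link in $Y$ has a cut vertex.

\begin{lem} \label{lem:leaf}
If $pq$ is the only edge of the interface at $p$, then $q$ is a cut vertex of
the link of $p$. In particular, every leaf of the interface is weak.
\end{lem}
Proof. The edges of the link of $p$ inherit the coloring, and $q$ is the only
vertex of the link that meets both colors. Let $qa$ be a red edge and $qb$ a
blue edge of the link. A path from $a$ to $b$ that avoids $q$ would contain
another vertex meeting both colors. \qed

\medskip
Call $Y$ \emph{rigid} if it has at least two triangles, any two of its triangles
are joined by a sequence of triangles in which consecutive ones share an edge,
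and it has at most one weak vertex. If both colors occur in a rigid complex,
then its interface has an edge and has at most one leaf. So the interface
contains a cycle.

\begin{lem} \label{lem:mark}
Let $L$ be a constructible $2$-complex in which every edge lies in at most three
triangles. Then one can mark at most $\tilde\chi(L)$ triangles so that every
rigid subcomplex of $L$ contains a marked triangle.
\end{lem}
Proof. A single triangle has $\tilde\chi=0$ and no rigid subcomplex. Otherwise
take a split $(L_1,L_2)$ with intersection $\Gamma$, and mark $L_1$ and $L_2$ by
induction. Choose a spanning tree of $\Gamma$, and let $E$ be the set of edges
of $\Gamma$ outside it. Then $|E|=-\tilde\chi(\Gamma)$, so
\[
\tilde\chi(L)=\tilde\chi(L_1)+\tilde\chi(L_2)+|E| .
\]
An edge in $E$ lies in triangles of both colors, and in at most three triangles.
One of the colors therefore occurs exactly once at that edge. For each edge in
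$E$, mark the triangle of such a color.

Let $Y$ be a rigid subcomplex. If its triangles all have the same color, then it
lies in $L_1$ or $L_2$ and contains a marked triangle by induction. Otherwise
its interface is a subgraph of $\Gamma$ containing a cycle, so the interface
contains an edge of $E$. At this edge $Y$ has a triangle of each color, and one
of them is marked. \qed

\medskip
Now suppose that $\sd^3K$ is constructible. Its edges still lie in at most three
triangles, so Lemma \ref{lem:mark} gives a marking with at most $2m$ triangles.
For each $j$, the subcomplexes
\[
A_{j2}\cup A_{j3},\qquad A_{j1}\cup B_j\cup A_{j2},\qquad
A_{j1}\cup B_j\cup A_{j3}
\]
are $2$-spheres, so they are rigid. No triangle lies in all three, so the four
cells $A_{j1},A_{j2},A_{j3},B_j$ contain at least two marked triangles. Hence
they contain exactly two for every $j$, and the cells $O$, $P_k$ and $U_k$
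contain none.

Each clause has an option without marked triangles. Indeed, if $A_{j1}$ contains
one of the two marks, then the first sphere forces the other into $A_{j2}$ or
$A_{j3}$. In that case $B_j$ and the remaining cell form an unmarked option.
Choose an unmarked option for every clause.

Suppose that both occurrences of some conflict $k$ have been chosen. The
subcomplex $Y=Y_k\cup U_k$ has no marked triangle. We claim that it is rigid.
Its triangles are connected through edges, and its vertex links are as follows.
\begin{enumerate}
\item Every $1$-cell of $Y$ occurs two or three times in the attaching words of
$Y$. So a vertex inside a $1$-cell or a $2$-cell has a circle or a theta graph
as its link.
\item For $l\neq k$, the link of $v_l$ is a circle or two disjoint circles, if
$v_l$ lies in $Y$ at all.
\item The link of $o$ is the path (\ref{eq:path}) together with the two corners
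of $U_k$ at $o$. These join $y_k^+$ to $e_k'$ and $e_k$ to $y_k^-$. On the path,
$e_k$ comes before $e_k'$, because it belongs to the earlier clause. The first
corner closes a cycle that contains $e_k$ and $e_k'$. The rest of the path and
the second corner form an ear from $e_k'$ to $e_k$. So this link is
$2$-connected.
\end{enumerate}
Only $v_k$ can be weak. Thus $Y$ is rigid, which contradicts Lemma
\ref{lem:mark}. The chosen occurrences are therefore free of conflicts, and
$\varphi$ is satisfiable. This proves Theorem \ref{thm:gap}, with $\sd^3K$ as
the output.

\section{Contractible Example}

This section proves Theorem \ref{thm:contractible}. There are no spheres to
puncture now, so the truth assignment will be read from the colors of a single
split.

The building block is Hachimori's complex $H$ \cite{hachimori-thesis}, which is
also the basis of the graded example in \cite{li}. It has vertices $1,\dots,7$
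and the thirteen triangles
\begin{equation}\label{eq:H}
167,\ 126,\ 127,\ 567,\ 247,\ 457,\ 356,\ 236,\ 235,\ 234,\ 125,\ 145,\ 134 .
\end{equation}
The following facts can be read from this list.
\begin{enumerate}
\item[(H1)] In the order (\ref{eq:H}), each triangle after the first meets the
earlier ones in exactly one edge or in a path of two edges. So (\ref{eq:H}) is a
shelling, and $H$ is contractible.
\item[(H2)] The edge $13$ lies in one triangle, the edges $12$ and $23$ lie in
three, and all other edges lie in two. So, modulo $2$, the sum of all triangles
has boundary $12+23+13$.
\item[(H3)] The links of $4,5,6,7$ are cycles, and the link of $2$ is a theta
graph. So only $1$ and $3$ can be weak. The link of $1$ is the cycle $2,6,7$
together with the path $2,5,4,3$, and its cut vertices are $2$, $4$ and $5$.
\end{enumerate}

We first translate $\varphi$ into a system of triples. Let $V$ consist of two
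symbols $\top$ and $\bot$, the literals $x$ and $\bar x$ for each variable $x$
of $\varphi$, and one element $c_j$ for each clause. We use the triples
\[
\begin{array}{ll}
(\top,\bot;u) & \text{for each } u\in V\setminus\{\top,\bot\},\\
(x,\bar x;\top),\ (x,\bar x;\bot) & \text{for each variable } x,\\
(\ell_1,\ell_2;c_j),\ (c_j,\ell_3;\top)\qquad
 & \text{for each clause } C_j=\ell_1\vee\ell_2\vee\ell_3 .
\end{array}
\]
The last entry of a triple is its \emph{head}. Each triple has three distinct
entries, and every element of $V$ is the head of some triple. Let $\mathcal T$
be the list that contains \emph{two copies} of each triple.

For each $u\in V$ we build a disk $D_u$ with boundary triangle $o\,p_uq_u$. It
contains paths starting at $o$, which we again call spokes:
\begin{itemize}
\item one spoke of length one, called the \emph{stem};
\item a \emph{short} spoke, of length one, for each $t\in\mathcal T$ with first
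entry $u$;
\item a \emph{long} spoke, of length two, for each $t\in\mathcal T$ with second
entry $u$.
\end{itemize}
Suppose that $s$ spokes are needed. Put $r_0=p_u$ and $r_{2s+1}=q_u$, and take
new vertices $g,r_1,\dots,r_{2s}$. Start from the triangle $g\,p_uq_u$ and the
triangles $o\,r_ir_{i+1}$ and $g\,r_ir_{i+1}$ for $0\leq i\leq 2s$. Assign the
odd indices $1,3,\dots,2s-1$ to the spokes. A spoke of length one with index $i$
is the edge $o\,r_i$. For a long spoke with index $i$, subdivide the triangle
$g\,r_ir_{i+1}$ by a new interior vertex, and take the path from $o$ through
$r_i$ to that vertex. The spokes are disjoint apart from $o$, they meet the
boundary only in $o$, and no other edge of $D_u$ joins two of their vertices.

Glue all the disks along their stems, identifying the vertices $o$. Then carry
out the following two steps for each $t=(a,b;u)$ in $\mathcal T$.
\begin{enumerate}
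\item Identify the tip of the short spoke of $t$ in $D_a$ with the tip of the
long spoke of $t$ in $D_b$. Call this vertex $v_t$, and call the middle vertex
of the long spoke $x_t$.
\item Attach a copy of the twelve triangles of $H$ other than $167$. Use two new
vertices for $4$ and $5$, and put
\[
1=o,\qquad 2=x_t,\qquad 3=v_t,\qquad 6=p_u,\qquad 7=q_u .
\]
\end{enumerate}
Call the result $M$. The edge $13$ of the copy is the short spoke, and its path
$1,2,3$ is the long spoke. Its edges $16$, $17$ and $67$ form the boundary of
$D_u$. All its other edges, and all its triangles, are new. The first step
identifies no edges, by the last property of the spokes. So $M$ is a pure
simplicial complex, and it has $O(m)$ triangles.

Let $H_t$ be the union of $D_u$ with the twelve triangles attached for $t$. It
is a copy of $H$ in which the interior of $167$ has been subdivided. So the
description of the boundary in (H2), and of the weak vertices and the cut
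vertices in (H3), also applies to $H_t$.

The complex $M$ has no free edge. The boundary of every $D_u$ is covered by a
copy of $H$, and the edge $13$ of every copy is an interior edge of a disk. To
see that $M$ is contractible, treat the triples one at a time. The disks glued
along their stems form a contractible complex. Suppose that the complex $L$
obtained before treating $t$ is contractible. Let $J\subseteq L$ be the union of
$D_u$ and the two spokes of $t$, whose tips are still distinct. Then $J$ is
contractible, so $L$ deformation retracts onto $J$. The next complex is obtained
by attaching $L$ to $H_t$ along the map $J\to H_t$ that identifies the two tips.
It therefore deformation retracts onto $H_t$, which is contractible.

Again we treat the positive direction first. For $u\in V$, let the \emph{block}
$M_u$ be the union of the $H_t$ with head $u$. Any two of these meet exactly in
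$D_u$. Every triangulated disk is shellable. Shell $D_u$, and then add the
twelve triangles of each copy in the order (\ref{eq:H}). By (H1) this is a
shelling of $M_u$, so every block is constructible.

For $X\subseteq V$ put $M_X=\bigcup_{u\in X}M_u$. Let $X$ and $X'$ be disjoint
and nonempty. The intersection $M_X\cap M_{X'}$ consists of the stem, some
spokes and some vertices $v_t$. For $t=(a,b;u)$, the vertex $v_t$ lies exactly
in the blocks of $a$, $b$ and $u$. Its short spoke lies in the blocks of $a$ and
$u$, and its long spoke lies in the blocks of $b$ and $u$. Hence
$M_X\cap M_{X'}$ is a connected graph with at least one edge, provided that the
following holds:
\begin{itemize}
\item[$(*)$] whenever a triple $(a,b;u)$ has one of $a,b$ in $X$ and the other
in $X'$, its head $u$ lies in $X\cup X'$.
\end{itemize}

Fix a satisfying assignment. Let $V_1$ consist of $\top$, the true literals, and
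the elements $c_j$ for which $\ell_1\vee\ell_2$ is true. Let
$V_0=V\setminus V_1$. List each of these two classes with $\top$ or $\bot$
first, then the elements $c_j$, and then the literals. We claim that if the
entries $a,b$ of a triple $(a,b;u)$ lie in the same class, then $u$ lies in that
class and precedes both. The pairs $\top,\bot$ and $x,\bar x$ never lie in the
same class. If $\ell_1$ and $\ell_2$ do, then $c_j$ is in their class by
definition. If $c_j$ and $\ell_3$ do, then their class is $V_1$ because $C_j$ is
satisfied, and $\top$ comes first in $V_1$. This proves the claim.

So $(*)$ holds whenever $X$ is an initial segment of a class and $X'$ consists
of the next element. Adding one block at a time shows that $M_{V_0}$ and
$M_{V_1}$ are constructible. Condition $(*)$ is trivial for the pair $V_0,V_1$.
Therefore $M=M_{V_0}\cup M_{V_1}$ is constructible.

For the converse, let $(M_1,M_2)$ be a split of $M$ with intersection $\Gamma$.
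We take homology with coefficients in $\mathbb Z/2$. Both $M_i$ are simply
connected, so the Mayer--Vietoris sequence contains
\[
0=H_2(M)\longrightarrow H_1(\Gamma)\longrightarrow H_1(M_1)\oplus H_1(M_2)=0 .
\]
Thus $\Gamma$ is a tree. The next lemma is where the two copies of each triple
come into conflict.

\begin{lem} \label{lem:disk}
For every $u\in V$, all triangles of $D_u$ have the same color.
\end{lem}
Proof. Suppose not. Then some interior edge $e$ of $D_u$ lies in a red and a
blue triangle of $D_u$. Let $t\in\mathcal T$ have head $u$. The interface of
$H_t$ is a subgraph of $\Gamma$, so it is a forest, and it contains $e$. By
Lemma \ref{lem:leaf} and (H3), its only possible leaves are $o$ and $v_t$. It is
therefore a single path from $o$ to $v_t$ through $e$. By the same lemma and
(H3), the first edge of this path is one of the edges $12$, $14$, $15$ of the
copy attached for $t$.

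The same holds for the other copy $t'$ of the triple. The vertices $2,4,5$ used
for $t'$ are different from those used for $t$. So $\Gamma$ contains two paths
that start at $o$ with different edges and end with the same edge $e$. This is
impossible in a tree. \qed

\medskip
Give each $u\in V$ the color of $D_u$. Let $t=(a,b;u)$ be a triple in which $a$
and $b$ have the same color, say red. Then $M_1$ contains both spokes of $t$,
and hence the cycle $o,x_t,v_t$. This cycle bounds a $2$-chain in $M_1$. Since
$H_2(M)=0$ and $M$ is $2$-dimensional, it bounds only one $2$-chain in $M$. By
(H2), that chain is the sum of all triangles of $H_t$. So all of $H_t$ is red,
and in particular $u$ is red. We have shown:
\begin{itemize}
\item[$(**)$] if $a$ and $b$ have the same color, then $u$ and all triangles of
$H_t$ have that color.
\end{itemize}

If $\top$ and $\bot$ had the same color, then by $(**)$ all elements of $V$
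would have it, and then so would all triangles of $M$. But a split uses both
colors. So $\top$ and $\bot$ have different colors. The triples
$(x,\bar x;\top)$ and $(x,\bar x;\bot)$ now show that $x$ and $\bar x$ have
different colors. Declare a literal true if it has the color of $\top$. If all
three literals of $C_j$ were false, then $(**)$ would give the color of $\bot$
first to $c_j$ and then to $\top$. Hence every clause is satisfied. This proves
Theorem \ref{thm:contractible}.

\section*{Remark}

The complex $M$ has linear size. Under the exponential time hypothesis, $3$-SAT
with $m$ clauses cannot be solved in time $2^{o(m)}$ \cite{ipz}. Under that
hypothesis, then, constructibility of a $2$-complex with $N$ triangles cannot be
decided in time $2^{o(N)}$. This is optimal up to the base of the exponent,
since dynamic programming over the sets of triangles decides it in time
$3^NN^{O(1)}$.

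Both examples rely on edges that lie in three or more triangles, so neither they
nor their cones are manifolds. We do not determine the complexity of
constructibility for triangulated $3$-balls, the case studied in
\cite{hachimori-balls}.

\section*{Acknowledgement}

The idea of gluing copies of Hachimori's complex so that their demands conflict
comes from Li \cite{li}. Examining the leaves of a separating tree, as in Lemma
\ref{lem:leaf}, goes back to Hachimori's proof that the dunce hat is not
constructible \cite{hachimori-thesis,hachimori-decomp}. Encoding choices by
punctured spheres, and passing to shellings through Theorem \ref{thm:hachimori},
follows \cite{gpptw}. The triple system in Section 3 is an instance of Bryant's
forbidden triples problem \cite{bryant}.

\begin{thebibliography}{99}

\bibitem{bjorner}
A. Bj\"orner. Topological methods. In \emph{Handbook of Combinatorics},
pages 1819--1872. Elsevier, 1995.

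\bibitem{bw}
A. Bj\"orner and M. L. Wachs. Shellable nonpure complexes and posets. II.
\emph{Trans. Amer. Math. Soc.}, 349:3945--3975, 1997.

\bibitem{bryant}
D. Bryant. \emph{Building Trees, Hunting for Trees, and Comparing Trees}.
PhD thesis, University of Canterbury, 1997.

\bibitem{gpptw}
X. Goaoc, P. Pat\'ak, Z. Pat\'akov\'a, M. Tancer, and U. Wagner.
Shellability is NP-complete. \emph{J. ACM}, 66(3), 2019. arXiv:1711.08436.

\bibitem{hachimori-thesis}
M. Hachimori. \emph{Combinatorics of Constructible Complexes}.
PhD thesis, University of Tokyo, 2000.

\bibitem{hachimori-balls}
M. Hachimori. Deciding constructibility of 3-balls with at most two interior
vertices. \emph{Discrete Math.}, 223:155--165, 2000.

\bibitem{hachimori-decomp}
M. Hachimori. Decompositions of two-dimensional simplicial complexes.
\emph{Discrete Math.}, 308:2307--2312, 2008.

\bibitem{hochster}
M. Hochster. Rings of invariants of tori, Cohen--Macaulay rings generated by
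monomials, and polytopes. \emph{Ann. of Math.}, 96:318--337, 1972.

\bibitem{ipz}
R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential
complexity? \emph{J. Comput. System Sci.}, 63:512--530, 2001.

\bibitem{li}
T. Li. CL-shellable posets with no EL-shellings. arXiv:1907.06833, 2019.

\bibitem{pt}
P. Pat\'ak and M. Tancer. Shellability is hard even for balls.
arXiv:2211.07978, 2022.

\bibitem{pb}
J. S. Provan and L. J. Billera. Decompositions of simplicial complexes related
to diameters of convex polyhedra. \emph{Math. Oper. Res.}, 5:576--594, 1980.

\bibitem{sgw}
A. Santamar\'ia-Galvis and R. Woodroofe. Shellings from relative shellings, with
an application to NP-completeness. arXiv:1906.01651, 2019.

\bibitem{woodroofe}
R. Woodroofe. Partitionability is NP-complete. arXiv:2610.27083, 2026.

\end{thebibliography}

\end{document}
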